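\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{A Brooks-type theorem for\\ uniquely restricted edge colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is uniquely restricted if it is the only perfect matching of the subgraph
induced by its vertices. For every $\Delta\geq 3$, we partition the edges of every
connected graph of maximum degree at most $\Delta$, other than $K_{\Delta,\Delta}$,
into $\Delta^2-\Delta$ uniquely restricted matchings. This is best possible, and it
removes the bipartiteness assumption from a theorem of Baste, Rautenbach, and Sau.
We deduce that such a graph with $m$ edges and $b$ bridges has a uniquely restricted
matching with at least $(m+(\Delta-2)b)/(\Delta^2-\Delta)$ edges. The case $\Delta=3$
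settles a conjecture of F\"urst, Henning, and Rautenbach. We also confirm a conjecture
of Baste, Rautenbach, and Sau on approximating uniquely restricted matchings in
bipartite graphs, with a better ratio than the conjectured one.
\end{abstract}

\section{Introduction}
All graphs in this paper are finite, undirected, and simple.
Following Golumbic, Hirst, and Lewenstein \cite{ghl}, we call a matching
\textit{uniquely restricted} if it is the only perfect matching of the subgraph induced
by its vertices. Equivalently, it has no alternating cycle.
For a graph $G$, let $\nu_{ur}(G)$ be the largest size of such a matching, and let
$\chi'_{ur}(G)$ be the least number of such matchings that partition $E(G)$.
We write $m(G)$ and $b(G)$ for the numbers of edges and bridges of $G$.

The parameter $\chi'_{ur}$ lies between the acyclic and the strong chromatic index.
Baste, Rautenbach, and Sau \cite{brs1} showed that a connected graph $G$ of maximum
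degree at most $\Delta$ satisfies $\chi'_{ur}(G)\leq \Delta^2-1$ unless it is
$K_{\Delta,\Delta}$, which needs $\Delta^2$ colors. For bipartite graphs and
$\Delta\geq 4$, they lowered $\Delta^2-1$ to $\Delta^2-\Delta$. To our knowledge,
$\Delta^2-1$ has remained the best bound for general graphs. Our main result closes
this gap.

\begin{theorem}\label{t1}
Let $\Delta\geq 3$. If $G$ is a connected graph of maximum degree at most $\Delta$
other than $K_{\Delta,\Delta}$, then
\[
\chi'_{ur}(G)\leq \Delta^2-\Delta .
\]
\end{theorem}

A uniquely restricted matching has at most one edge in any complete bipartite subgraph.
Hence, the bound is attained whenever $G$ contains $K_{\Delta-1,\Delta}$.
Odd cycles show that $\Delta\geq 3$ is needed.

F\"urst, Henning, and Rautenbach \cite{fhr} conjectured that
\begin{align}\label{conj}
\nu_{ur}(G)\geq \frac{m(G)+b(G)}{6}
\end{align}
for every connected subcubic graph $G$ other than $K_{3,3}$. They proved the weaker
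inequality in which a bridge is counted only if it lies on a path joining two vertices
of degree at most $2$. We prove (\ref{conj}), extend it to all degrees, and determine
the extremal graphs that have a bridge or are not $\Delta$-regular.

To describe these graphs, take a tree $T$ with partite sets $A_T$ and $D_T$ in which
all vertices of $A_T$ have degree $\Delta$; the set $A_T$ may be empty.
Replace each vertex of $D_T$ by a copy of $K_1$ or of $K_{\Delta-1,\Delta}$, and attach
its incident edges to vertices of that copy. Let $\mathcal{G}_\Delta$ consist of all
graphs of maximum degree at most $\Delta$ obtained in this way. The family
$\mathcal{G}_3$ contains the tight examples given in \cite{fhr}. The description by
blocks substituted into a host tree follows F\"urst and Rautenbach \cite{fr}, who use
it for a different exceptional family.

\begin{theorem}\label{t2}
Let $\Delta\geq 3$. If $G$ is a connected graph of maximum degree at most $\Delta$
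other than $K_{\Delta,\Delta}$, then
\[
\nu_{ur}(G)\geq \frac{m(G)+(\Delta-2)\,b(G)}{\Delta^2-\Delta}.
\]
If $G$ has a bridge or is not $\Delta$-regular, then equality holds if and only if
$G\in\mathcal{G}_\Delta$.
\end{theorem}

Among bridgeless $\Delta$-regular graphs there are further cases of equality, such as
$K_4$ and $K_{2,2,2}$, which we do not classify.

Our last result is algorithmic. For $C_4$-free bipartite graphs of maximum degree at
most $\Delta$, Baste, Rautenbach, and Sau \cite{brs2} approximate $\nu_{ur}$ in
polynomial time with ratio
\begin{align}\label{ratio}
\frac{(\Delta-1)^2+(\Delta-2)}{(\Delta-1)^3+(\Delta-2)} .
\end{align}
They removed the assumption of $C_4$-freeness for $\Delta=3$, and conjectured that it
can be removed for every $\Delta$. The inequality stating that $\frac{2}{\Delta+1}$
exceeds (\ref{ratio}) is equivalent to $(\Delta-1)(\Delta^2-5\Delta+5)>0$, which holds
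for all $\Delta\geq 4$. Thus, the next theorem covers all remaining cases.

\begin{theorem}\label{t3}
Given a bipartite graph $G$ of maximum degree at most $\Delta$, a uniquely restricted
matching with at least $\frac{2}{\Delta+1}\nu_{ur}(G)$ edges can be found in polynomial
time.
\end{theorem}

The proof of Theorem \ref{t1} relies on two classical results.

\begin{theorem}[Erd\H{o}s, Rubin, and Taylor \cite{ert}]\label{tert}
Every $2$-connected graph that is neither complete nor an odd cycle contains an even
cycle with at most one chord.
\end{theorem}

\begin{theorem}[Galvin \cite{g}]\label{tgal}
If each edge of a bipartite graph of maximum degree at most $t$ has a list of $t$
colors, then the edges can be properly colored from their lists.
\end{theorem}

Until the end of Section \ref{s4}, we fix $\Delta\geq 3$ and set
\[
t=\Delta-1\qquad\mbox{and}\qquad k=t\Delta=\Delta^2-\Delta .
\]
For a vertex $u$ of $G$, let $E_u$ be the set of edges with at least one end in $N(u)$.
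In particular, $E_u$ contains the edges incident with $u$.
For $X\subseteq V(G)$, we abbreviate $m(G[X])$ to $m(X)$.

\section{Partial colorings}
We extend matchings by the following standard observation, cf.\ \cite{brs1,fhr}.

\begin{lemma}\label{l1}
Let $M$ be a uniquely restricted matching in $G$, and let $uv\in E(G)$.
If $M\cap E_u=\emptyset$, then $M\cup\{uv\}$ is a uniquely restricted matching.
\end{lemma}
\begin{proof}
The matching $M$ covers neither $u$ nor any neighbor of $u$. Hence, $M\cup\{uv\}$ is a
matching, and $v$ is the only neighbor of $u$ that it covers. No alternating cycle can
therefore contain $uv$.
\end{proof}

A \textit{partial coloring} of $G$ assigns colors from $\{1,\ldots,k\}$ to some edges
so that every color class is a uniquely restricted matching in $G$. Uncoloring edges
preserves this property. A color is \textit{free} at $u$ if it does not appear on
$E_u$, and $L(u)$ denotes the set of colors that are currently free at $u$.
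By Lemma \ref{l1}, an uncolored edge may receive any color that is free at one of its
ends.

\begin{lemma}\label{l2}
If $G$ has maximum degree at most $\Delta$ and no $\Delta$-regular component, then
$\chi'_{ur}(G)\leq k$.
\end{lemma}
\begin{proof}
Choose a vertex $u$ of degree at most $t$, and color $G-u$ by induction.
Since $|E_u|\leq k$, some color is free at $u$ as long as an edge incident with $u$ is
uncolored. Thus, these edges can be colored one at a time.
\end{proof}

For regular graphs, we have to keep track of repeated colors. Given a partial coloring,
let $q(u)$ be the number of uncolored edges in $E_u$, and let
\[
\sigma(u)=m(N(u))+|\{\mbox{colored edges in }E_u\}|-|\{\mbox{colors on }E_u\}| .
\]
Coloring an edge of $E_u$ leaves $\sigma(u)$ unchanged if the color was free at $u$,
and increases $\sigma(u)$ by one otherwise. In particular,
$\sigma(u)\geq m(N(u))\geq 0$.

\begin{lemma}\label{l3}
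In every partial coloring of a $\Delta$-regular graph, every vertex $u$ satisfies
\[
|L(u)|=q(u)+\sigma(u)-\Delta .
\]
In particular, if $\sigma(u)\geq\Delta$, then the coloring extends to all edges
incident with $u$.
\end{lemma}
\begin{proof}
Since $|E_u|=\Delta^2-m(N(u))$, exactly $\Delta^2-q(u)-\sigma(u)$ colors appear on
$E_u$. If $\sigma(u)\geq\Delta$, then $L(u)$ remains non-empty as long as $q(u)\geq 1$.
\end{proof}

\section{Proof of Theorem \ref{t1}}
\begin{proof}[Proof of Theorem \ref{t1}]
Let $G$ be a counterexample. By Lemma \ref{l2}, $G$ is $\Delta$-regular, and all edges
of any proper induced subgraph of $G$ can be colored. Since
$\binom{\Delta+1}{2}\leq k$, the graph $G$ is not complete.
Let $s$ be the largest number of common neighbors of two distinct non-adjacent
vertices.

\begin{claim}\label{c1}
$s\geq 3$.
\end{claim}
\begin{proof}
Suppose that $s\leq 2$. Call an even cycle \textit{good} if its vertex set is not a
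clique. Some block of $G$ contains a vertex together with all its $\Delta$ neighbors.
This block is not an odd cycle, and it is not complete because $G\neq K_{\Delta+1}$.
By Theorem \ref{tert}, there is a good cycle. Applying Theorem \ref{tert} to the
subgraph induced by a shortest good cycle, we obtain a shortest good cycle
$C:u_1u_2\ldots u_{2\ell}u_1$ with at most one chord. Indices are taken modulo $2\ell$,
and the \textit{parity} of $u_i$ is that of $i$. A chord between vertices of different
parity would create a shorter good cycle. Hence, we may assume that the chord, if it
exists, is $u_1u_j$ with $j$ odd. Let $H=G[V(C)]$. We first show:
\begin{quote}
$(\ast)$ For $x\notin V(C)$, the set $N(x)\cap V(C)$ is a possibly empty clique, or it
consists of two vertices of different parity.
\end{quote}
If $\ell=2$, then two non-adjacent vertices of $C$ already have two common neighbors on
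$C$, and $(\ast)$ follows from $s\leq 2$. Let $\ell\geq 3$, and let $x$ have two
neighbors of the same parity. Together with a shortest arc of $C$ between them, $x$
forms an even cycle of length at most $\ell+2<2\ell$, whose vertex set must be a
clique. Thus, the two neighbors are the ends of the chord, the arc has length $2$, and
$x$ is adjacent to its three vertices. A fourth neighbor of $x$ on $C$ would share its
parity with one of these three, and the same argument would give a second chord.
This proves $(\ast)$.

Color the edges of $G-V(C)$, and call them \textit{old}. All other edges are
\textit{new}. Each of the $\Delta-d_H(u_i)$ neighbors of $u_i$ outside $C$ is incident
with at most $t$ old edges, so
\[
|L(u_i)|\geq t\,d_H(u_i).
\]
We choose sets $S_i\subseteq L(u_i)$ of $t$ colors such that adjacent vertices receive
disjoint sets. The arguments are familiar from list coloring \cite{ert,g,tv}.

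If the chord exists, fix a set $L'\subseteq L(u_{2\ell})$ of $2t$ colors, and choose
$S_1\subseteq L(u_1)\setminus L'$. Then choose $S_2,\ldots,S_{2\ell}$ greedily in this
order, with $S_{2\ell}\subseteq L'$. If there is no chord, start with empty sets and
consider the colors $c$ in turn. Let $W$ be the set of those $u_i$ with $c\in L(u_i)$
and $|S_i|<t$. Since $C$ is even, $W$ has an independent subset $I$ such that
$u_{i+1}\in I$ whenever $u_i\in W\setminus I$. Add $c$ to $S_i$ for all $u_i\in I$.
If $|S_i|<t$ at the end, then $L(u_i)\subseteq S_i\cup S_{i+1}$, which contradicts
$|L(u_i)|\geq 2t$.

Let $u_i$ be the \textit{owner} of $u_iu_{i+1}$ and of its edges to $V(G)\setminus V(C)$,
and let $u_1$ be the owner of the chord. The other end of a new edge is its
\textit{head}. Each vertex owns at most $t$ edges. Two new edges form a \textit{pair}
if they have the same head and non-adjacent owners. By $(\ast)$, each head outside $C$
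gives at most one pair. The only other possible pair is $\{u_1u_j,u_{j-1}u_j\}$, and it
requires $\ell\geq 3$. Hence, for each parity, we can declare two edges of $C$ whose
owners have this parity to be an additional pair, in such a way that all pairs are
disjoint.

Form a bipartite graph with $V(C)$ on one side, and with the pairs and the unpaired new
edges on the other side. Each new edge of $G$ is represented by an edge joining its
owner to its pair, or to itself if it is unpaired. Since $t\geq 2$, the maximum degree
is at most $t$. By Theorem \ref{tgal}, we can give the edges owned by each $u_i$
distinct colors from $S_i$ so that no pair is monochromatic.

Let $M$ be a color class of the resulting coloring of $E(G)$. Its new edges have
distinct, pairwise non-adjacent owners and distinct heads. Its old edges cover neither
these owners nor their neighbors. Hence, $M$ is a matching. Suppose that $C'$ is an
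$M$-alternating cycle. Then $C'$ contains a new edge of $M$. From the owner of such an
edge, the non-matching edge of $C'$ can only lead to the head of another new edge of
$M$. Therefore, all edges of $M\cap E(C')$ are new. Their owners are independent, so
$C'$ is good, and there are at least $\ell$ of them. Consequently, these owners are
exactly the vertices of $C$ of one parity. Each head on $C'$ is adjacent to two of them,
so it lies on $C$ by $(\ast)$, and it has the other parity. It follows that $M$ contains
every edge of $C$ owned by a vertex of the first parity. Thus, one of the additional
pairs is monochromatic, which is impossible. Hence, $\chi'_{ur}(G)\leq k$,
a contradiction.
\end{proof}

Fix distinct non-adjacent vertices $r$ and $r'$ for which $Y=N(r)\cap N(r')$ has $s$
elements. Let
\[
\tau=\begin{cases}\Delta & \mbox{if } s=\Delta,\\ \Delta-1 & \mbox{if } s<\Delta.\end{cases}
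\]
A \textit{base coloring} is a partial coloring whose colored edges are exactly those of
$G-\{r,r'\}$. By Lemma \ref{l3}, every base coloring satisfies
\begin{align}\label{lists}
|L(r)|=s+\sigma(r)\qquad\mbox{and}\qquad |L(x)|=\Delta+\sigma(x)\quad\mbox{for }x\in Y.
\end{align}
For a base coloring, let
\[
U=L(r)\cup\bigcup_{x\in Y}L(x).
\]

\begin{claim}\label{c2}
Some base coloring satisfies $|U|\geq s+\tau$.
\end{claim}
\begin{proof}
Suppose that every base coloring satisfies $|U|<s+\tau\leq 2\Delta$. By (\ref{lists}),
the sets $L(x)$ with $x\in Y$ then intersect pairwise. Moreover, no $x\in Y$ is adjacent
to all other vertices of $Y$. Otherwise, the edges between $\{r,r'\}$ and
$Y\setminus\{x\}$ would give $\sigma(x)\geq 2(s-1)\geq s$, and hence
$|L(x)|\geq s+\Delta$.

For $x\in Y$, let $P(x)$ be the set of edges incident with $x$ that lie outside $E_{x'}$
for some $x'\in Y$. Let $P=\bigcup_{x\in Y}P(x)$. Then $P\subseteq E_r$, and no edge of
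$P$ is incident with $r$ or $r'$. Choose a base coloring in which as few edges of $P$ as
possible have a color outside $U$.

Suppose that some $e\in P(x)$ has a color outside $U$. Choose $x'\in Y$ with
$e\notin E_{x'}$, and recolor $e$ with a color $c\in L(x)\cap L(x')$. This gives another
base coloring. The color $c$ is still free at $x'$, and every other color is still free
wherever it was free before. Thus, $U$ loses no color, and the color of $e$ now belongs
to $U$, contrary to our choice.

Hence, every color outside $U$ appears on $E_r\setminus P$. Since $E_r$ contains exactly
$k-s-m(N(r))$ colored edges, we obtain
\[
|U|\geq s+|P|+m(Y).
\]
It suffices to show that $|P|+m(Y)\geq\tau$. An edge that belongs to two of the sets
$P(x)$ has both ends in $Y$, so
\[
|P|+m(Y)\geq\sum_{x\in Y}|P(x)| .
\]

First, let $s<\Delta$. Each $x\in Y$ has a non-neighbor $x'\in Y\setminus\{x\}$.
By the definition of $s$, at least $\Delta-s$ neighbors of $x$ lie outside $N(x')$, and
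so $|P(x)|\geq\Delta-s$. The sum is therefore at least $s(\Delta-s)\geq\Delta-1=\tau$.

Next, let $s=\Delta$. We are done unless $P(x)=\emptyset$ for some $x\in Y$. In this
case, every vertex of $R=Y\setminus N(x)$ has the same neighborhood as $x$. If $R=Y$,
then $G$ is $K_{\Delta,\Delta}$. Otherwise, $R$ and $Y\setminus R$ are non-empty and
completely joined. As no vertex of $Y$ is adjacent to all others, both sets have at
least two elements. Hence, $m(Y)\geq |R|\cdot|Y\setminus R|\geq|Y|=\tau$.
\end{proof}

\begin{claim}\label{c3}
There is a partial coloring with $\sigma(r)\geq\tau$ in which all edges of $G-\{r,r'\}$
are colored. If $s<\Delta$, it can be chosen so that all further colored edges join $r'$
to $Y$, and some edge between $r'$ and $Y$ is uncolored.
\end{claim}
\begin{proof}
Start with a base coloring as in Claim \ref{c2}. We may assume that $\sigma(r)<\tau$.
By (\ref{lists}), there is a set $Z\subseteq U\setminus L(r)$ of $\tau-\sigma(r)$
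colors. Call a color \textit{protected} if it belongs to $Z$ or appears at least twice
on $E_r$. At most $\tau$ colors are protected. For $x\in Y$, call the edges incident
with $x$ \textit{eligible}, except for $xr$ when $s<\Delta$. Thus, there are $\tau$
eligible edges at $x$.

We process the colors $c\in Z$ one at a time, and never change an edge that has a
protected color. Choose $x\in Y$ such that $c$ was free at $x$ in the base coloring.
The earlier steps did not alter the class of $c$, so $c$ is still free at $x$.
Hence, at most $\tau-1$ edges at $x$ have protected colors. Select an eligible edge at
$x$ that is uncolored or has an unprotected color, avoiding $xr'$ if possible, and give
it the color $c$. Removing an unprotected color does not change $\sigma(r)$, and $c$
already appears on $E_r$. Therefore, each step increases $\sigma(r)$ by one, and we end
with $\sigma(r)=\tau$.

Let $s<\Delta$, and suppose that all edges between $r'$ and $Y$ were selected. An edge
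$xr'$ is selected only if all other eligible edges at $x$ have protected colors. Hence,
there are exactly $\tau$ protected colors, and each of them covers all of $Y$. Since all
edges inside $N(r)$ are colored, $\sigma(r)$ equals the sum of $n_c-1$ over the colors
$c$ on $E_r$, where $n_c$ is the number of vertices of $N(r)$ covered by the color $c$.
This gives $\sigma(r)\geq(s-1)\tau>\tau$, a contradiction.
\end{proof}

Take a partial coloring as in Claim \ref{c3}. If $s=\Delta$, then $N(r)=N(r')$, and so
$\sigma(r')=\sigma(r)\geq\Delta$. By Lemma \ref{l3}, the coloring extends to all of $G$.
Hence, $s<\Delta$ and $\tau=t$.

Let $F$ be the set of edges that are incident with a vertex of $Y$ but not with $r$.
Note that $F\subseteq E_r\cap E_{r'}$ and $|F|=st-m(Y)$. Uncolor edges of $F$, one at a
time, for as long as this is possible while keeping $\sigma(r)\geq t$.

\begin{claim}\label{c4}
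At least $t$ edges of $F$ are now uncolored.
\end{claim}
\begin{proof}
Each vertex of $Y$ is incident with $t$ edges of $F$, so we may assume that some edge of
$F$ is still colored. Then $\sigma(r)=t$, and the color of every colored edge of $F$
appears at least twice on $E_r$. Therefore, at most
$2(\sigma(r)-m(N(r)))\leq 2t-m(Y)$ edges of $F$ are colored. By Claim \ref{c1}, at least
$(s-2)t\geq t$ are uncolored.
\end{proof}

It remains to raise $\sigma(r)$ to $\Delta$ and to complete the coloring. Let $f$ be an
uncolored edge between $r'$ and $Y$. The $s$ edges between $r$ and $Y$ and the
$\Delta-s$ edges between $r'$ and $N(r')\setminus Y$ are uncolored as well. Hence,
$q(r')\geq\Delta+1$, and Lemma \ref{l3} gives a color $c\in L(r')$.
If $c\notin L(r)$, we give $f$ the color $c$. If $c\in L(r)$, we first give the color
$c$ to an edge $rw$ with $w\in N(r)\setminus Y$. Since $rw\notin E_{r'}$, we can then
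give it to $f$ too. In both cases, $\sigma(r)\geq\Delta$. In the second case, we also
have $\sigma(x)\geq 1$ for all $x\in Y$, because $rw$ and $f$ both belong to $E_x$.

We color the remaining edges in three rounds, using Lemma \ref{l3} in each of them.
\begin{enumerate}
\item[(i)] Color the edges between $r'$ and $N(r')\setminus Y$. Besides the current
edge, $E_{r'}$ contains the $s$ uncolored edges between $r$ and $Y$ and, by
Claim \ref{c4}, at least $t-1$ uncolored edges of $F$. Thus, $q(r')\geq s+t>\Delta$,
and some color is free at $r'$.
\item[(ii)] Color the remaining edges of $F$. Let $x\in Y$ be an end of the current
edge. Either all $\Delta$ edges at $r$ are uncolored, or $\Delta-1$ of them are and
$\sigma(x)\geq 1$. Counting the current edge too, we get $q(x)+\sigma(x)>\Delta$, and
some color is free at $x$.
\item[(iii)] Color the remaining edges at $r$, using $\sigma(r)\geq\Delta$.
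\end{enumerate}
Now all edges of $G$ are colored, which is the final contradiction.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}
A \textit{cover} of $G$ is a sequence of $k$ possibly empty uniquely restricted
matchings such that every bridge lies in exactly $t$ of them, and every other edge lies
in exactly one. The sizes of these matchings add up to
\[
w(G)=m(G)+(\Delta-2)\,b(G).
\]
A vertex $u$ is covered by at most $t\,d_G(u)$ of them, with equality only if all edges
at $u$ are bridges.

\begin{lemma}\label{l4}
Every connected graph $G$ of maximum degree at most $\Delta$ other than
$K_{\Delta,\Delta}$ has a cover.
\end{lemma}
\begin{proof}
If $G$ is bridgeless, this is Theorem \ref{t1}. Otherwise, let $u_1u_2$ be a bridge, and
let $G_i$ be the component of $G-u_1u_2$ containing $u_i$. Neither component is
$\Delta$-regular, so both have covers by induction. At least $k-t(\Delta-1)=t$ matchings
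in the cover of $G_i$ miss $u_i$, and we may assume that the first $t$ do. Unite the two
covers term by term, and add $u_1u_2$ to the first $t$ matchings. Since every cycle of
$G$ lies in $G_1$ or in $G_2$, the result is a cover of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\varepsilon(G)=k\,\nu_{ur}(G)-w(G)$. Lemma \ref{l4} gives $\varepsilon(G)\geq 0$,
which is the stated bound. If $G\in\mathcal{G}_\Delta$ is built from the tree $T$ using
$\beta$ copies of $K_{t,\Delta}$, then $w(G)=k(|A_T|+\beta)$ and
$\nu_{ur}(G)\leq|A_T|+\beta$. Hence, $\varepsilon(G)=0$.

Conversely, let $\varepsilon(G)=0$, where $G$ has a bridge or is not $\Delta$-regular.
We show by induction on the order that $G\in\mathcal{G}_\Delta$. This is clear for $K_1$.

First, suppose that $G$ has a bridge $u_1u_2$, and let $G_1$ and $G_2$ be as in the
proof of Lemma \ref{l4}. From $w(G)=w(G_1)+w(G_2)+t$ and
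$\nu_{ur}(G)\geq\nu_{ur}(G_1)+\nu_{ur}(G_2)$, we obtain
\[
\varepsilon(G_1)+\varepsilon(G_2)\leq t .
\]
If each $G_i$ had a maximum uniquely restricted matching missing $u_i$, then adding
$u_1u_2$ to their union would give $\varepsilon(G)\geq k-t>0$. So we may assume that
every maximum uniquely restricted matching of $G_1$ covers $u_1$. In a cover of $G_1$,
each matching that misses $u_1$ contributes at least one to $\varepsilon(G_1)$, and there
are at least $t$ such matchings. It follows that $\varepsilon(G_1)=t$,
$\varepsilon(G_2)=0$, and exactly $t$ of the matchings miss $u_1$. Therefore, $u_1$ is
incident with $\Delta$ bridges of $G$.

Let $H_1,\ldots,H_\Delta$ be the components of $G-u_1$, where $H_1=G_2$. Applying the
previous argument to each bridge at $u_1$ shows that $\varepsilon(H_i)\in\{0,t\}$ for
all $i$. As $\varepsilon(H_1)=0$, the sum of the $\varepsilon(H_i)$ is less than $k$.
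It is also divisible by $k$, because $k\,\nu_{ur}(G)=w(G)=k+\sum_i w(H_i)$. Hence,
$\varepsilon(H_i)=0$ and, by induction, $H_i\in\mathcal{G}_\Delta$ for all $i$.
The neighbor of $u_1$ in $H_i$ has degree less than $\Delta$ in $H_i$, so it belongs to
one of the substituted copies. Joining the $\Delta$ trees through $u_1$ shows that
$G\in\mathcal{G}_\Delta$.

Next, suppose that $G\neq K_1$ is bridgeless. Let $u$ be any vertex of degree less than
$\Delta$, and let $G'=G-N[u]$. By Lemma \ref{l1}, $\nu_{ur}(G)\geq\nu_{ur}(G')+1$, and so
\[
0=k\,\nu_{ur}(G)-m(G)\geq (k-|E_u|)+\big(k\,\nu_{ur}(G')-m(G')\big).
\]
No component of $G'$ is $\Delta$-regular. Thus, both summands are non-negative, and both
vanish. The first shows that $d_G(u)=t$ and that $N(u)$ is an independent set of
vertices of degree $\Delta$. As $u$ was arbitrary, $G$ has minimum degree $t$.
The second shows that every component of $G'$ is bridgeless and attains equality.
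By induction, each component is $K_1$ or $K_{t,\Delta}$. If $\beta$ components are of
the second kind, then $m(G)=k(\beta+1)$, and so $\nu_{ur}(G)=\beta+1$.

Every isolated vertex of $G'$ has neighborhood $N(u)$ in $G$. Let $a-1$ be the number of
these vertices. If $a=\Delta$, then $G=K_{t,\Delta}\in\mathcal{G}_\Delta$. Suppose that
$a<\Delta$. Call the vertices of degree $t$ in $G'$ \textit{terminals}. Each terminal has
at most one neighbor in $N(u)$, and each vertex of $N(u)$ is adjacent to exactly
$\Delta-a$ terminals, where $1\leq\Delta-a\leq t$.

There are distinct $x,x'\in N(u)$ and terminals $z,z'$ in one component $K$ of $G'$ such
that $z$ is adjacent to $x$, and $z'$ is adjacent to neither $x$ nor $x'$.
Indeed, if $t\geq 3$, choose any adjacent $x$ and $z$, then one of the $\Delta$ terminals
of $K$ that is not adjacent to $x$ as $z'$, and finally $x'$. If $t=2$, then two or four
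terminals have a neighbor in $N(u)$. As each non-trivial component has three terminals,
some component contains one terminal with and one without such a neighbor.

Start with the matching $\{xz\}$. Add $x'u$, then an edge of $K$ at $z'$, and then one
edge from every other non-trivial component of $G'$. Lemma \ref{l1} applies at $x'$, at
$z'$, and at the non-terminal ends of the remaining edges, respectively. This gives a
uniquely restricted matching with $\beta+2$ edges, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t3}}
We use the description of uniquely restricted matchings in bipartite graphs by vertex
sequences, cf.\ \cite{bhr,ghl}. The double counting at the end is the usual one for
identifying codes \cite{kcl}.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $G$ have partite sets $A_0$ and $B$. Let $A\subseteq A_0$ contain exactly one vertex
for each non-empty neighborhood that occurs in $A_0$. A matching that covers two
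vertices with the same neighborhood has an alternating $4$-cycle. Hence,
$\nu_{ur}(G)\leq|A|$.

Call a sequence $b_1,\ldots,b_p$ in $B$ \textit{legal} if each $b_i$ has a neighbor
$a_i\in A$ that is adjacent to none of $b_1,\ldots,b_{i-1}$. By Lemma \ref{l1}, applied
at $a_1,\ldots,a_p$ in turn, the edges $a_ib_i$ form a uniquely restricted matching.
Starting with the empty sequence, apply the following steps for as long as possible.
\begin{enumerate}
\item[(i)] If some vertex of $A$ has no neighbor in the sequence, append one of its
neighbors.
\item[(ii)] If two vertices $a,a'\in A$ both have $b_i$ as their only neighbor in the
sequence, choose a vertex $b$ adjacent to exactly one of them, say to $a$. Delete $b_i$
from the sequence, and then append $b$ and $b_i$ in this order.
\end{enumerate}
Both steps keep the sequence legal; in (ii), the vertices $a$ and $a'$ serve $b$ and
$b_i$, respectively. Each step increases the length by one, so the procedure takes
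polynomial time. Let $p$ be the final length. Every vertex of $A$ then has a neighbor in
the sequence, and at most $p$ vertices of $A$ have only one. Counting the edges between
$A$ and the sequence gives $2|A|-p\leq\Delta p$. Therefore,
\[
p\geq\frac{2|A|}{\Delta+1}\geq\frac{2}{\Delta+1}\,\nu_{ur}(G).\qedhere
\]
\end{proof}

\end{document}
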